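# A short proof of the large deviation principle for slow–fast systems with mixed fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inahama, Xu and Yang proved a large deviation principle in Hölder norm for a slow equation driven by a small fractional Brownian motion and coupled to a dissipative fast diffusion. We give a short proof under the same hypotheses. By conditioning on the event that averaging fails, we show that this event is exponentially unlikely on the fast time scale. The theorem then follows from Schilder's theorem and the contraction principle. The proof uses no variational formula, no Khasminskii discretisation, no Poisson equation, no decorrelation estimate and no moment bound on the solution.

## 1. The theorem

Fix $T>0$ and $H\in(1/2,1)$. Let $\mathbf W=(B,W)$ be a Brownian motion in $\mathbb R^{d_1}\times\mathbb R^{d_2}$, with augmented filtration $(\mathcal F_t)$. Let $B^H$ be the fractional Brownian motion obtained from $B$ by the usual Volterra transform, and let $\mathcal H$ be its Cameron–Martin space. For $\varepsilon,\delta>0$, consider the system in $\mathbb R^m\times\mathbb R^n$

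$$
\begin{aligned}
dx_t&=f_1(x_t,y_t)\,dt+\sqrt\varepsilon\,\sigma_1(x_t)\,dB^H_t,\\
\delta\,dy_t&=f_2(x_t,y_t)\,dt+\sqrt\delta\,\sigma_2(x_t,y_t)\,dW_t,
\end{aligned}
\tag{1}
$$

on $[0,T]$, with a fixed deterministic initial value $(x_0,y_0)$. The integral against $B^H$ is pathwise and the integral against $W$ is Itô's. We write $x=x^{\varepsilon,\delta}$ when the parameters matter. Matrices carry the Hilbert–Schmidt norm.

Assume that for some $L,\lambda>0$ the following hold.

* **(A1)** $\sigma_1$ is $C^1$, and $\nabla\sigma_1$ is bounded by $L$ and $L$-Lipschitz.
* **(A2)** $f_1,f_2,\sigma_2$ are $L$-Lipschitz in each variable, and $|f_1(\xi,y)|+|\sigma_2(\xi,y)|\le L(1+|\xi|)$.
* **(A3)** $2\langle y-y',f_2(\xi,y)-f_2(\xi,y')\rangle+|\sigma_2(\xi,y)-\sigma_2(\xi,y')|^2\le-2\lambda|y-y'|^2$.

These are the hypotheses of [IXY]. Their (A3) also lists a Lyapunov inequality, which follows from (A2) and the inequality above with $y'=0$.

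Let $Y^{\xi,y}$ solve the frozen equation

$$
dY_t=f_2(\xi,Y_t)\,dt+\sigma_2(\xi,Y_t)\,dW_t,\qquad Y_0=y,\quad t\ge0 .
$$

Let $\mu_\xi$ be its invariant probability measure, and put $\bar f(\xi)=\int f_1(\xi,y)\,\mu_\xi(dy)$. For a path $g$ that is Hölder continuous of order greater than $1/2$, let $S(g)$ be the solution $\psi$ of

$$
\psi_t=x_0+\int_0^t\bar f(\psi_s)\,ds+\int_0^t\sigma_1(\psi_s)\,dg_s. \tag{2}
$$

We write $C^0$ for the continuous paths on $[0,T]$ with the uniform norm $\|\cdot\|_\infty$. We write $C^\alpha$ for the $\alpha$-Hölder paths, with norm $\|\cdot\|_\alpha$ equal to the uniform norm plus the Hölder seminorm.

**Theorem 1.** *Assume (A1)–(A3), let $0<\alpha<H$, and let $\delta=\delta(\varepsilon)=o(\varepsilon)$. As $\varepsilon\to0$, the family $x^{\varepsilon,\delta}$ satisfies the large deviation principle (LDP) in $C^\alpha$, at speed $1/\varepsilon$, with the good rate function*

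$$
I(\psi)=\inf\big\{\tfrac12\|u\|_{\mathcal H}^2:\ u\in\mathcal H,\ S(u)=\psi\big\}.
$$

For $1-H<\alpha<1/2$ this is the main theorem of [IXY]. Their skeleton map $\mathcal G^0(u,v)$ equals $S(u)$ for every $v$, so both of their formulas for the rate function give $I$.

## 2. Previous work and what is new

**Previous work.** Large deviations for two-scale systems with Brownian noise are classical; see, for example, Liptser [L] and Veretennikov [V]. For fractional noise with $H>1/2$, Gailus and Gasteratos [GG] proved an LDP in the uniform topology, with a fast diffusion coefficient that does not depend on the slow variable. Inahama, Xu and Yang [IXY] treated the system (1).

Later papers cover rough noise [YX] and infinite dimensions [XXYP]. Recently W. Xu [X] obtained, within a Young–rough framework and under its hypotheses, an LDP for time-dependent coefficients. That result holds in Hölder norms of order up to, but excluding, $H$, and uniformly over compact sets of initial values.

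All of these fractional results use the weak convergence method, which combines a variational formula with an averaging theorem for a controlled system. For equations with a single time scale, the LDP can instead be transferred from the noise by continuity of the solution map [LQZ, MS]. The coupling to the fast equation has been regarded as an obstacle to that route; see the introduction of [YX].

**What is new.** Our contribution is the proof. We make the direct route available by giving a short proof of the following estimate, which assumes no relation between $\varepsilon$ and $\delta$.

**Theorem 2.** *Assume (A1)–(A3) and let $1/2<\gamma<H$. For all $K,\eta>0$ there are $c,\delta_0>0$ such that, for all $\varepsilon>0$ and $\delta\le\delta_0$,*

$$
P\Big(\|x^{\varepsilon,\delta}-S(\sqrt\varepsilon B^H)\|_\gamma>\eta,\ \ \|\sqrt\varepsilon B^H\|_\gamma\le K\Big)\le e^{-c/\delta}.
$$

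The quantity to control is the averaging error

$$
R_t=\int_0^t\big(f_1(x_s,y_s)-\bar f(x_s)\big)\,ds .
$$

We condition on the event $A$ that $(x,R)$ is close to a fixed pair of paths. This makes $R$ nearly deterministic, so only its conditional *mean* has to be estimated. A mean can be computed one time point at a time, which is why neither time blocks nor covariances appear. The price of conditioning is an extra drift in the fast equation, whose squared $L^2$ norm is $O(\delta\log(1/P(A)))$.

The table compares the proof with that of [IXY].

| In [IXY] | Here |
|---|---|
| Variational formula, weak continuity of the skeleton map, two Laplace bounds, compactness of level sets | Schilder's theorem, contraction and exponential equivalence |
| Four moment lemmas for the controlled system, using fractional calculus | One deterministic Gronwall lemma, and no a priori bound on $y$ |
| Khasminskii discretisation, with comparison and decorrelation estimates quoted from other papers | One change of measure and one Itô estimate, both proved below |

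**Credit for the ingredients.** Lemma 4 is a case of Föllmer's entropy formula [F], which is also related to the variational formula. Marton [M] derived concentration by coupling a measure with its conditioned version. Djellout, Guillin and Wu [DGW] combined Girsanov's theorem with synchronous coupling for dissipative diffusions. Passing from local to global bounds by compactness is standard, and is used for two-scale diffusions in [L]. The estimates of Section 5 are standard for Young equations and are included for completeness.

## 3. Standard facts

Besides basic Itô calculus, we use only the following.

**(F1) Young's inequality** [Y]. Suppose that on $[s,t]$ the path $h$ is $\beta$-Hölder with constant $c_h$ and $g$ is $\gamma$-Hölder with constant $c_g$, where $\beta+\gamma>1$. Then the Riemann–Stieltjes integral exists and

$$
\Big|\int_s^t h\,dg-h_s(g_t-g_s)\Big|\le C_{\beta,\gamma}\,c_h\,c_g\,(t-s)^{\beta+\gamma}.
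$$

For such paths this integral agrees with the generalised Riemann–Stieltjes integral used in [IXY]; see [Z].

**(F2) The objects in Theorem 1 are well defined.**

* The system (1) has a unique adapted solution, and its paths are Hölder of some order greater than $1-H$ [GN, Theorem 2.2]. By (F1) and the slow equation, $x\in C^\gamma$ almost surely for every $\gamma<H$.
* The frozen equation has a unique invariant probability measure [DPZ, Theorem 6.3.2].
* If $\bar f$ is Lipschitz, which we prove in Section 4, then (2) has a unique solution in $C^\gamma$ for every $g\in C^\gamma$ with $1/2<\gamma<1$ ([NR, Theorem 5.1] and (F1)).

**(F3) Girsanov's theorem** [RY, Chapter VIII, §1]. Let $Q\ll P$ on $\mathcal F_T$ have density process $D_t=1+\int_0^t\theta\cdot d\mathbf W$. Then $Q$-almost surely $D>0$ on $[0,T]$, and $\mathbf W-\int_0^\cdot(\theta_s/D_s)\,ds$ is an $(\mathcal F_t)$-Brownian motion under $Q$. Stochastic integrals defined under $P$ keep their values under $Q$.

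**(F4) Large deviations.** All LDPs are at speed $1/\varepsilon$.

* *Schilder's theorem* [DS, Theorem 3.4.12]. Let $G$ be a centred Gaussian element of a separable Banach space. Then $\sqrt\varepsilon\,G$ satisfies the LDP with a good rate function, equal to half the squared Cameron–Martin norm on the Cameron–Martin space and to $+\infty$ elsewhere.
* *Contraction* [DZ, Theorem 4.2.1]. A continuous map $\Phi$ between metric spaces carries an LDP with good rate function $I_0$ to an LDP with good rate function $\psi\mapsto\inf\{I_0(g):\Phi(g)=\psi\}$.
* *Exponential equivalence* [DZ, Theorem 4.2.13]. Suppose that $\varepsilon\log P(d(U^\varepsilon,\tilde U^\varepsilon)>\eta)\to-\infty$ for every $\eta>0$. If $U^\varepsilon$ satisfies an LDP with a good rate function, then $\tilde U^\varepsilon$ satisfies the same LDP.

For $\gamma<H$, the processes $B^H$, $x$ and $R$ are Hölder of an order greater than $\gamma$. They therefore take values in the closure of the smooth paths in $C^\gamma$. This subspace is separable, so these processes are Borel random elements of $C^\gamma$, and Schilder's theorem applies to $B^H$ in $C^\gamma$.

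## 4. The fast equation

Put $k_\delta(t)=(\lambda/\delta)e^{-\lambda t/\delta}$. This is a probability density on $[0,\infty)$ that concentrates at $0$ as $\delta\to0$.

**Lemma 3 (coupling).** *On any filtered probability space, let $V$ be a Brownian motion, let $X$ and $b$ be progressively measurable, and let $\xi\in\mathbb R^m$. Suppose that $Y$ and $Z$ have deterministic initial values and solve*

$$
\begin{aligned}
\delta\,dY&=\big(f_2(X,Y)+b\big)\,dt+\sqrt\delta\,\sigma_2(X,Y)\,dV,\\
\delta\,dZ&=f_2(\xi,Z)\,dt+\sqrt\delta\,\sigma_2(\xi,Z)\,dV.
\end{aligned}
$$

*Then, with $C$ depending only on $L$ and $\lambda$,*

$$
E|Y_t-Z_t|^2\le e^{-\lambda t/\delta}|Y_0-Z_0|^2+C\int_0^t k_\delta(t-s)\,E\big[|X_s-\xi|^2+|b_s|^2\big]\,ds .
$$

*Proof.* Let $U=Y-Z$ and $a=|X-\xi|$. By Itô's formula, the drift of $\delta|U|^2$ is

$$
2\langle U,\,f_2(X,Y)-f_2(\xi,Z)+b\rangle+|\sigma_2(X,Y)-\sigma_2(\xi,Z)|^2 .
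$$

Replace $X$ by $\xi$ using (A2), and then apply (A3). The drift is at most

$$
-2\lambda|U|^2+2|U|\big(La+L^2a+|b|\big)+L^2a^2\ \le\ -\lambda|U|^2+C\big(a^2+|b|^2\big).
$$

Hence the drift of $e^{\lambda t/\delta}|U_t|^2$ is at most $C\delta^{-1}e^{\lambda t/\delta}(a_t^2+|b_t|^2)$. Localise the martingale part, take expectations and apply Fatou's lemma. ∎

Lemma 3 gives all we need about the frozen equation. Set $F_t(\xi,y)=Ef_1(\xi,Y_t^{\xi,y})$. Then $|F_t(\xi,y)|\le L(1+|\xi|)$. Taking $\delta=1$, $b=0$ and $X$ constant in the lemma gives

$$
|F_t(\xi,y)-F_t(\xi',y')|\le Le^{-\lambda t/2}|y-y'|+C|\xi-\xi'| . \tag{3}
$$

By invariance, $\bar f(\xi)=\int F_t(\xi,y')\,\mu_\xi(dy')$. So (3) with $\xi'=\xi$ and bounded convergence give

$$
F_t(\xi,y_0)\to\bar f(\xi)\qquad(t\to\infty). \tag{4}
$$

Letting $t\to\infty$ in (3) with $y=y'=y_0$ shows that $\bar f$ is Lipschitz. Also $|\bar f(\xi)|\le L(1+|\xi|)$.

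**Lemma 4 (the cost of conditioning).** *Let $A\in\mathcal F_T$ with $P(A)>0$, and let $Q=P(\,\cdot\mid A)$. There is a progressively measurable $v$ such that $V=W-\int_0^\cdot v_s\,ds$ is an $(\mathcal F_t)$-Brownian motion under $Q$, and*

$$
E_Q\int_0^T|v_s|^2\,ds\le2\log\frac1{P(A)} .
$$

*Proof.* The density process $D_t=P(A\mid\mathcal F_t)/P(A)$ is at most $1/P(A)$. By martingale representation, $D=1+\int_0^\cdot\theta\cdot d\mathbf W$. Put $w=(\theta/D)\mathbf 1_{\{D>0\}}$. By (F3), $\widetilde{\mathbf W}=\mathbf W-\int_0^\cdot w_s\,ds$ is a $Q$-Brownian motion. Under $Q$, Itô's formula gives

$$
\int_0^t w\cdot d\widetilde{\mathbf W}+\frac12\int_0^t|w_s|^2\,ds=\log D_t\le\log\frac1{P(A)} .
$$

Stop at $T$ or when $\int_0^t|w_s|^2ds$ reaches $N$, whichever comes first. Take $Q$-expectations and let $N\to\infty$. This gives the stated bound for $w$. Let $v$ consist of the last $d_2$ coordinates of $w$. ∎

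The next proposition is the main step.

**Proposition 5.** *Let $\Gamma\subset C^0\times C^0$ be compact, and suppose that $r\not\equiv0$ for every $(\phi,r)\in\Gamma$. Then there are $c,\delta_0>0$ such that*

$$
P\big((x,R)\in\Gamma\big)\le e^{-c/\delta}\qquad\text{for all }\varepsilon>0,\ \delta\le\delta_0 .
$$

*Proof.* By compactness, it suffices to prove such a bound for some neighbourhood of each point of $\Gamma$. Fix $(\phi,r)\in\Gamma$. For $\rho\in(0,1]$, to be chosen below, let

$$
A=\{\|x-\phi\|_\infty<\rho,\ \|R-r\|_\infty<\rho\}.
$$

We may assume $P(A)>0$. Constants in this proof may depend on $\phi$, but not on $\rho$, $\varepsilon$ or $\delta$.

*Step 1: condition on $A$.* Take $Q,v,V$ from Lemma 4. Under $Q$,

$$
\delta\,dy=\big(f_2(x,y)+b\big)\,dt+\sqrt\delta\,\sigma_2(x,y)\,dV,\qquad b=\sqrt\delta\,\sigma_2(x,y)\,v .
$$

Since $Q(A)=1$, (A2) gives $|\sigma_2(x,y)|\le L(2+\|\phi\|_\infty)$ $Q$-almost surely. Therefore

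$$
E_Q\int_0^T|b_s|^2\,ds\le C\delta\log\frac1{P(A)} . \tag{5}
$$

Put $q_t=E_Q[f_1(x_t,y_t)-\bar f(x_t)]$. Then $E_QR_t=\int_0^tq_s\,ds$. Using $Q(A)=1$ again, we have $|r_t-E_QR_t|\le\rho$, so

$$
\|r\|_\infty\le\rho+\int_0^T|q_t|\,dt . \tag{6}
$$

*Step 2: estimate $q_t$ at one time.* Fix $t\in(0,T]$. Under $Q$, let $Z$ solve the second equation of Lemma 3 on $[0,t]$, driven by $V$, with $Z_0=y_0$ and the deterministic parameter $\xi=\phi_t$. By Brownian scaling and uniqueness in law, $E_Qf_1(\phi_t,Z_t)=F_{t/\delta}(\phi_t,y_0)$. Since $f_1$ and $\bar f$ are Lipschitz and $|x_t-\phi_t|<\rho$ under $Q$,

$$
|q_t|\le C\rho+L\,E_Q|y_t-Z_t|+|F_{t/\delta}(\phi_t,y_0)-\bar f(\phi_t)| .
$$

Apply Lemma 3 under $Q$ with $(X,Y)=(x,y)$, and use $|x_s-\phi_t|\le\rho+|\phi_s-\phi_t|$. This yields

$$
|q_t|^2\le C\Big(\rho^2+\omega_\delta(t)+\int_0^tk_\delta(t-s)\,E_Q|b_s|^2\,ds\Big), \tag{7}
$$

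where

$$
\omega_\delta(t)=|F_{t/\delta}(\phi_t,y_0)-\bar f(\phi_t)|^2+\int_0^tk_\delta(t-s)\,|\phi_s-\phi_t|^2\,ds .
$$

The function $\omega_\delta$ does not depend on $\varepsilon$ or $\rho$, and it is bounded uniformly in $t$ and $\delta$. By (4) and the continuity of $\phi$, it tends to $0$ at every $t>0$ as $\delta\to0$. Hence $\int_0^T\omega_\delta(t)\,dt\to0$.

*Step 3: integrate.* Integrate (7) over $t$, using Fubini's theorem and $\int_0^\infty k_\delta=1$. Together with (5), (6) and the Cauchy–Schwarz inequality, this gives

$$
\|r\|_\infty^2\le C_1\Big(\rho^2+\int_0^T\omega_\delta(t)\,dt+\delta\log\frac1{P(A)}\Big).
$$

Let $c=\|r\|_\infty^2/(3C_1)>0$. Choose $\rho$ with $\rho^2\le c$, and choose $\delta_0$ so that $\int_0^T\omega_\delta\le c$ for $\delta\le\delta_0$. Then $\delta\log(1/P(A))\ge c$, that is, $P(A)\le e^{-c/\delta}$. ∎

## 5. The slow equation

The arguments in this section are pathwise. Fix $\gamma\in(1/2,H)$. For an interval $J\subset[0,T]$, let $[h]_J$ be the $\gamma$-Hölder seminorm of $h$ on $J$, and let $\|h\|_J=\sup_J|h|+[h]_J$. By (F1),

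$$
\Big[\int_0^\cdot h\,dg\Big]_J\le\|g\|_\gamma\Big(\sup_J|h|+C|J|^\gamma[h]_J\Big). \tag{8}
$$

**Lemma 6 (Gronwall).** *Let $K>0$ and $\kappa\ge0$. Let $z,r,h,g\in C^\gamma$ and $a\in C^0$ satisfy*

$$
z_t=r_t+\int_0^ta_s\,ds+\int_0^th_s\,dg_s .
$$

*Suppose that, for all $t$ and all intervals $J$,*

$$
\|g\|_\gamma\le K,\qquad |a_t|+|h_t|\le K(\kappa+|z_t|),\qquad [h]_J\le K\|z\|_J .
$$

*Then $\|z\|_\gamma\le C(\kappa+\|r\|_\gamma)$, where $C$ depends only on $K$, $\gamma$ and $T$.*

*Proof.* Let $J=[s,s+\ell]$ with $\ell\le1$. We have $\sup_J|z|\le|z_s|+\ell^\gamma[z]_J$. Hence (8) and the hypotheses give

$$
[z]_J\le\|r\|_\gamma+C_2\big(\kappa+|z_s|+\ell^\gamma[z]_J\big),
$$

with $C_2=C_2(K,\gamma)$. Choose an integer $N$ such that $\ell=T/N\le1$ and $C_2\ell^\gamma\le1/2$. Absorbing the last term, we get

$$
\|z\|_J\le C(\kappa+\|r\|_\gamma+|z_s|).
$$

Start from $z_0=r_0$, apply this bound successively on the $N$ intervals $[j\ell,(j+1)\ell]$, and add the results. ∎

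**Corollary 7.** *For every $K>0$ there is $M>0$, independent of $\varepsilon$ and $\delta$, with the following properties.*

1. *If $\|g\|_\gamma,\|g'\|_\gamma\le K$, then $\|S(g')-S(g)\|_\gamma\le M\|g'-g\|_\gamma$.*
2. *Almost surely on $\{\|\sqrt\varepsilon B^H\|_\gamma\le K\}$, we have $\|x\|_\gamma\le M$ and $\|x-S(\sqrt\varepsilon B^H)\|_\gamma\le M\|R\|_\gamma$.*

*Proof.* Both $|f_1(\xi,y)|$ and $|\bar f(\xi)|$ are at most $L(1+|\xi|)$, and $\sigma_1$ is Lipschitz. So Lemma 6, with $r\equiv x_0$ and $\kappa=1$, bounds $\|S(g)\|_\gamma$, $\|S(g')\|_\gamma$ and $\|x\|_\gamma$ by a constant $C_K$.

In case 1, put $\psi=S(g')$ and $r=\int_0^\cdot\sigma_1(\psi)\,d(g'-g)$. By (8), $\|r\|_\gamma\le C_K\|g'-g\|_\gamma$. In case 2, put $g=\sqrt\varepsilon B^H$, $\psi=x$ and $r=R$.

In both cases $z=\psi-S(g)$ satisfies the equation of Lemma 6 with

$$
a=\bar f(\psi)-\bar f(S(g)),\qquad h=\sigma_1(\psi)-\sigma_1(S(g))=Gz,
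$$

where $G_t=\int_0^1\nabla\sigma_1\big(S(g)_t+\tau z_t\big)\,d\tau$. By (A1) and the bounds just obtained, $\|G\|_\gamma\le C_K$. Hence $|a_t|+|h_t|\le C|z_t|$ and $[h]_J\le C_K\|z\|_J$. Lemma 6 with $\kappa=0$ gives $\|z\|_\gamma\le C_K\|r\|_\gamma$. ∎

## 6. Proofs of the theorems

**Proof of Theorem 2.** Take $M$ from Corollary 7. On the event in the theorem, $(x,R)$ almost surely belongs to

$$
\Gamma=\big\{(\phi,r):\ \|\phi\|_\gamma\le M,\ \ r_0=0,\ \ \operatorname{Lip}(r)\le2L(1+M),\ \ \|r\|_\gamma\ge\eta/M\big\}.
$$

By the Arzelà–Ascoli theorem, the first three conditions define a compact subset of $C^0\times C^0$. On this subset $\|r\|_\gamma$ is continuous for the uniform topology, because

$$
[h]_{[0,T]}\le\operatorname{Lip}(h)^\gamma\,(2\|h\|_\infty)^{1-\gamma}
$$

for every Lipschitz path $h$. Thus $\Gamma$ is compact. The last condition excludes $r\equiv0$, so Proposition 5 gives the required bound. ∎

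**Proof of Theorem 1.** Choose $\gamma\in(1/2,H)$ with $\gamma\ge\alpha$. By Schilder's theorem, $\sqrt\varepsilon B^H$ satisfies the LDP in $C^\gamma$ with the good rate function $I_0$, equal to $\frac12\|\cdot\|_{\mathcal H}^2$ on $\mathcal H$ and to $+\infty$ elsewhere. By Corollary 7, $S:C^\gamma\to C^\gamma$ is continuous. By contraction, $S(\sqrt\varepsilon B^H)$ satisfies the LDP in $C^\gamma$ with the good rate function $I$.

Fix $\eta,K>0$. For small $\varepsilon$, Theorem 2 gives

$$
P\big(\|x^{\varepsilon,\delta}-S(\sqrt\varepsilon B^H)\|_\gamma>\eta\big)\le e^{-c/\delta}+P\big(\|\sqrt\varepsilon B^H\|_\gamma\ge K\big).
$$

Since $\varepsilon/\delta\to\infty$, the upper bound in Schilder's theorem yields

$$
\limsup_{\varepsilon\to0}\ \varepsilon\log P\big(\|x^{\varepsilon,\delta}-S(\sqrt\varepsilon B^H)\|_\gamma>\eta\big)\le-\inf_{\|g\|_\gamma\ge K}I_0(g).
$$

The level sets of $I_0$ are compact, hence bounded, so the right side tends to $-\infty$ as $K\to\infty$. Thus $x^{\varepsilon,\delta}$ and $S(\sqrt\varepsilon B^H)$ are exponentially equivalent, and $x^{\varepsilon,\delta}$ satisfies the LDP in $C^\gamma$ with the good rate function $I$. Contraction along the continuous inclusion $C^\gamma\subset C^\alpha$ gives the LDP in $C^\alpha$, with the same formula for the good rate function. ∎

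## References

[DGW] H. Djellout, A. Guillin, L. Wu, Transportation cost-information inequalities and applications to random dynamical systems and diffusions, *Ann. Probab.* 32 (2004), 2702–2732.

[DPZ] G. Da Prato, J. Zabczyk, *Ergodicity for Infinite Dimensional Systems*, Cambridge University Press, 1996.

[DS] J.-D. Deuschel, D. W. Stroock, *Large Deviations*, Academic Press, 1989.

[DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[F] H. Föllmer, An entropy approach to the time reversal of diffusion processes, in *Stochastic Differential Systems*, Lecture Notes in Control and Inform. Sci. 69, Springer, 1985, 156–163.

[GG] S. Gailus, I. Gasteratos, Large deviations of slow-fast systems driven by fractional Brownian motion, arXiv:2210.03678.

[GN] J. Guerra, D. Nualart, Stochastic differential equations driven by fractional Brownian motion and standard Brownian motion, *Stoch. Anal. Appl.* 26 (2008), 1053–1075.

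[IXY] Y. Inahama, Y. Xu, X. Yang, Large deviation principle for slow-fast system with mixed fractional Brownian motion, arXiv:2303.06626.

[L] R. Liptser, Large deviations for two scaled diffusions, *Probab. Theory Related Fields* 106 (1996), 71–104.

[LQZ] M. Ledoux, Z. Qian, T. Zhang, Large deviations and support theorem for diffusion processes via rough paths, *Stochastic Process. Appl.* 102 (2002), 265–283.

[M] K. Marton, Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration, *Ann. Probab.* 24 (1996), 857–866.

[MS] A. Millet, M. Sanz-Solé, Large deviations for rough paths of the fractional Brownian motion, *Ann. Inst. H. Poincaré Probab. Statist.* 42 (2006), 245–271.

[NR] D. Nualart, A. Răşcanu, Differential equations driven by fractional Brownian motion, *Collect. Math.* 53 (2002), 55–81.

[RY] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

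[V] A. Yu. Veretennikov, On large deviations for stochastic differential equations with a small diffusion and averaging, *Theory Probab. Appl.* 43 (1999), 335–337.

[X] W. Xu, Averaging principle and uniform large deviations for time-dependent slow-fast systems via Young-rough integration, arXiv:2611.16762.

[XXYP] W. Xu, Y. Xu, X. Yang, B. Pei, Large deviation principle for slow-fast systems with infinite-dimensional mixed fractional Brownian motion, arXiv:2410.21785.

[Y] L. C. Young, An inequality of the Hölder type, connected with Stieltjes integration, *Acta Math.* 67 (1936), 251–282.

[YX] X. Yang, Y. Xu, Large deviation principle for slow-fast rough differential equations via controlled rough paths, arXiv:2401.00673.

[Z] M. Zähle, Integration with respect to fractal functions and stochastic calculus I, *Probab. Theory Related Fields* 111 (1998), 333–374.
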